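\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\ww}{\mathbf w}
\newcommand{\yy}{\mathbf y}
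\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The noncommutative version of Baker's problem]{The noncommutative version of Baker's problem\\ in Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a tuple of noncommutative polynomials with rational coefficients, evaluated on $m\times m$ matrices, is weakly nonplanar, strongly extremal, or extremal, and we compute its multiplicative exponent. This answers a question of Das and Simmons. In particular, distinct monomials of degree at most $m$ are always weakly nonplanar, and the bound $m$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
Mahler conjectured, and Sprind\v zuk proved, that almost no point of the Veronese curve $(x,x^2,\ldots,x^n)$ is very well approximable. Baker asked for the multiplicative strengthening, known as strong extremality. Kleinbock and Margulis \cite{KM} established it for all nondegenerate submanifolds of $\R^n$. For manifolds of matrices, strong extremality follows from strong nonplanarity \cite{KMW}, and more generally from weak nonplanarity \cite{BKM}.

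Das and Simmons \cite{DS} settled the matrix version of Baker's conjecture. Their main theorem says that if $p_1,\ldots,p_n$ are noncommutative monomials \emph{which stay distinct when the variables commute}, then $X\mapsto p_1(X)\oplus\cdots\oplus p_n(X)$ is strongly nonplanar, and hence strongly extremal. Here $X$ is a tuple of $m\times m$ matrices and $\oplus$ places matrices side by side. The hypothesis forbids using both $xy$ and $yx$, and strong nonplanarity is false without it. They asked whether weak nonplanarity, strong extremality, or extremality holds when it is dropped.

In this paper we give a necessary and sufficient condition for each of the three properties, for arbitrary polynomials with rational coefficients. We use the general theory of Aka, Breuillard, Rosenzweig, and de Saxc\'e \cite{ABRS} and of Breuillard and de Saxc\'e \cite{BS}, which expresses the exponents of a rational manifold through the generic ranks of certain linear maps. The new ingredients are two algebraic results which control these ranks, Lemma \ref{lemmarank} and Theorem \ref{theoremcodim}.

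\subsection{Diophantine approximation of matrices}
Write $\MM_{m,N}$ for the space of real $m\times N$ matrices, and put $[k]=\{1,\ldots,k\}$ and $\N=\{0,1,\ldots\}$. For $Y\in\MM_{m,N}$ let
\[
\omega(Y)=\limsup\frac{-\log\|\pp+Y\qq\|}{\log\|\qq\|},\qquad
\omega_\times(Y)=\limsup\frac{-\log\prod_i|(\pp+Y\qq)_i|}{\log\prod_j\max(|q_j|,1)},
\]
where $(\pp,\qq)\in\Z^m\times\Z^N$ and $\|\qq\|\to\infty$.

\begin{definition}
A polynomial map $\psi:\R^D\to\MM_{m,N}$ is \emph{extremal} if $\omega(\psi(X))=N/m$ for Lebesgue almost every $X$, and \emph{strongly extremal} if $\omega_\times(\psi(X))=1$ for almost every $X$. It is \emph{weakly nonplanar} if for each $m$-dimensional subspace $W\leq\R^{m+N}$, the matrix $I_m\oplus\psi(X)$ is injective on $W$ for some $X$.
\end{definition}

The last condition is equivalent to the one in \cite{BKM}, namely that $\det(A\psi+B)\not\equiv0$ whenever $A\oplus B\in\MM_{N,m+N}$ has rank $N$: take $W=\ker((-A)\oplus B)$. Weak nonplanarity implies strong extremality \cite[Theorem 2.3]{BKM}, which implies extremality.

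We shall use quantitative nondivergence in the following form. The length of a shortest nonzero vector of a lattice $\Lambda$, in the supremum norm, is denoted $\delta(\Lambda)$.

\begin{theorem}[{\cite[Theorem 5.2]{KM}, with \cite[\S3]{BeKM}}]
\label{theoremKM}
Let $h:\R^D\to\mathrm{GL}_k(\R)$ be a polynomial map, let $B$ be a ball, and let $0<\varepsilon\leq c\leq1/k$. Suppose that $\sup_{X\in B}\|h(X)\ww\|\geq c$ for every nonzero wedge product $\ww$ of vectors in $\Z^k$. Then
\[
|\{X\in B:\delta(h(X)\Z^k)<\varepsilon\}|\leq C(\varepsilon/c)^\alpha|B|,
\]
where $C,\alpha>0$ depend only on $k$, $D$, and the degree of $h$.
\end{theorem}

\subsection{Main results}
Fix $m\geq2$ and noncommutative polynomials $p_1,\ldots,p_n\in\Q\langle x_1,\ldots,x_r\rangle$. Put $p_0=1$, and define $\psi:\MM_{m,m}^r\to\MM_{m,mn}$ by
\[
\psi(X)=p_1(X)\oplus\cdots\oplus p_n(X).
\]
Our first result applies in particular to any list of distinct nonconstant monomials.

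\begin{theorem}
\label{theoremdegree}
Suppose that $1,p_1,\ldots,p_n$ are linearly independent in the free algebra and have degree at most $d$.
\begin{itemize}
\item[(a)] If $d\leq m$, then $\psi$ is weakly nonplanar, and thus strongly extremal.
\item[(b)] If $d\leq2m-1$, then $\psi$ is extremal.
\end{itemize}
For every $m\geq2$, there are distinct monomials with $d=m+1$ for which weak nonplanarity fails, and distinct monomials with $d=2m$ for which extremality fails.
\end{theorem}

\begin{corollary}[Noncommutative Veronese manifolds]
\label{corollaryveronese}
Let $r\geq2$, and let $p_1,\ldots,p_n$ be all the monomials of degree between $1$ and $d$. Then $\psi$ is weakly nonplanar if and only if $d\leq m$.
\end{corollary}

We now drop all assumptions on the polynomials. Let $V=\R^{n+1}$, with standard basis $\ff_0,\ldots,\ff_n$, and write $p_u=\sum_{\ell=0}^nu_\ell p_\ell$ for $u\in V$. To a subspace $U\leq V$ we attach the numbers
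\begin{align*}
\rho(U)&=\max_X\,\dim\{p_u(X):u\in U\},\\
s(U)&=\#\{\ell\in[n]:u_\ell\neq0\text{ for some }u\in U\},
\end{align*}
and we let $\epsilon(U)=1$ if $\ff_0\in U$ and $\epsilon(U)=0$ otherwise.

\begin{definition}
The subspace $U$ is \emph{deficient} if $\rho(U)<\min(\dim U,m)$. In this case $s(U)\geq1$, and we put
\[
\theta(U)=\frac{\dim U-\rho(U)}{s(U)}\cdot\frac{m-\epsilon(U)}{\rho(U)-\epsilon(U)}\in(0,\infty].
\]
\end{definition}

\begin{theorem}
\label{theoremcriterion}
Let $p_1,\ldots,p_n\in\Q\langle x_1,\ldots,x_r\rangle$ be arbitrary.
\begin{itemize}
\item[(i)] $\psi$ is weakly nonplanar if and only if no subspace of $V$ is deficient.
\item[(ii)] For almost every $X$,
\[
\omega_\times(\psi(X))=\max\big(\{1\}\cup\{\theta(U):U\text{ deficient}\}\big).
\]
Thus $\psi$ is strongly extremal if and only if $\theta(U)\leq1$ for all deficient $U$. The exponent is infinite if and only if some nontrivial linear combination of $p_1,\ldots,p_n$ takes only scalar values on $\MM_{m,m}^r$.
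\item[(iii)] $\psi$ is extremal if and only if $1,p_1,\ldots,p_n$ are linearly independent as functions on $\MM_{m,m}^r$. Otherwise $\omega(\psi(X))=\infty$ almost everywhere.
\end{itemize}
\end{theorem}

In Section \ref{sectionremarks} we deduce that all three parts of the question in \cite{DS} have a negative answer in general. In fact the three properties are pairwise inequivalent for monomials, for every $m\geq2$.

\begin{remark}
Suppose that $1,p_1,\ldots,p_n$ are linearly independent as commutative polynomials, as they are in \cite{DS}. If $\dim U=k\leq m$, then evaluation at $k$ suitable points of $\R^r$ is injective on $U$. Placing these points on the diagonals of a tuple of diagonal matrices gives $\rho(U)=k$. So no subspace is deficient, and we recover the strong extremality proved in \cite{DS}, including the matrix version of Baker's conjecture.
\end{remark}

To pass from Theorem \ref{theoremcriterion} to Theorem \ref{theoremdegree}, we sharpen the classical fact \cite{AL} that $m\times m$ matrices satisfy no polynomial identity of degree less than $2m$.

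\begin{theorem}
\label{theoremcodim}
Let $q\in\C\langle x_1,\ldots,x_r\rangle$ be nonzero and of degree at most $d$. Then for every $m\geq1$, the set $\{X\in\MM_{m,m}(\C)^r:q(X)=0\}$ is empty or has codimension at least $2m-d$.
\end{theorem}

\begin{corollary}
\label{corollarylocal}
If $q_1,\ldots,q_k\in\C\langle x_1,\ldots,x_r\rangle$ are linearly independent and of degree at most $d$, then for generic $X\in\MM_{m,m}(\C)^r$ the span of $q_1(X),\ldots,q_k(X)$ has dimension at least $\min(k,2m-d)$.
\end{corollary}

So $m\times m$ matrices detect the linear independence of $q_1,\ldots,q_k$ once $2m\geq k+\max_j\deg q_j$. Bre\v sar and Klep \cite{BK} proved this for $2m\geq k+\sum_j\deg q_j$, which would not suffice here.

\section{Generic ranks}
Let $E=V\otimes\R^m$, and let $\ee_1,\ldots,\ee_m$ be the standard basis of $\R^m$. The linear map
\[
L_X:E\to\R^m,\qquad L_X(u\otimes v)=p_u(X)v,
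\]
has matrix $I_m\oplus\psi(X)$, the columns of $\psi(X)$ being indexed by $\Omega=[n]\times[m]$. For invertible $g$ we have
\begin{equation}
\label{equivariance}
L_{gXg^{-1}}\circ(1\otimes g)=g\circ L_X.
\end{equation}
For $I\subset[m]$, let $\pi_I:\R^m\to\R^I$ be the coordinate projection, and for $W\leq E$ put
\[
\varphi_I(W)=\max_X\,\dim\pi_IL_X(W).
\]
This maximum, like the one defining $\rho$, is attained on a nonempty Zariski open set.

\begin{lemma}
\label{lemmarank}
For all subspaces $U_1,\ldots,U_m\leq V$,
\[
\varphi_{[m]}\Big(\bigoplus_{t=1}^mU_t\otimes\ee_t\Big)=\min\Big(m,\sum_{t=1}^m\rho(U_t)\Big).
\]
\end{lemma}

The proof adapts the familiar use of the center of $\mathrm{SL}_m$ in the study of the division algebra of generic matrices.

\begin{proof}
Call the right-hand side $k$. It is clearly an upper bound. Choose indices $t_1,\ldots,t_k$ and polynomials $q_j\in\{p_u:u\in U_{t_j}\}$ so that, for each $t$, the matrices $q_j(X)$ with $t_j=t$ are linearly independent over the field $\C(X)$ of rational functions in the entries of $X$. Let $v=(v_1,\ldots,v_m)$ be a tuple of vectors of new indeterminates. We claim that the vectors $w_j=q_j(X)v_{t_j}$ are linearly independent over $\C(X,v)$.

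If not, take the least $h$ for which there is a relation $w_h=\sum_{j<h}c_jw_j$. Its coefficients are unique. The action $(X,v)\mapsto(gXg^{-1},gv)$ of $\mathrm{SL}_m(\C)$ sends each $w_j$ to $gw_j$, so each $c_j$ is invariant. By Cramer's rule, $c_j$ is a quotient of two polynomials which are homogeneous in $v$ of degree $h-1<m$. Hence if $c_j\neq0$ is written in lowest terms, its numerator and denominator are homogeneous in $v$ of degree less than $m$. By unique factorization each of them transforms by a character of $\mathrm{SL}_m(\C)$, and is therefore invariant.

The scalar matrix $e^{2\pi i/m}I_m$ fixes $X$ and multiplies $v$ by $e^{2\pi i/m}$. So both degrees are divisible by $m$, and hence zero. Thus $c_j\in\C(X)$ for all $j$. Comparing the coefficients of $v_{t_h}$ now gives
\[
q_h(X)=\sum_{j<h,\ t_j=t_h}c_jq_j(X),
\]
contrary to the choice of the $q_j$. This proves the claim.

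Finally, choose real $X$ and $v$ such that the $w_j$ are independent and the matrix $g$ with columns $v_1,\ldots,v_m$ is invertible. Then the vectors $q_j(g^{-1}Xg)\ee_{t_j}=g^{-1}w_j$ are independent.
\end{proof}

For nonempty $I\subset[m]$ and $J\subset\Omega$, let $E_{I,J}$ be the span of the vectors $\ff_0\otimes\ee_i$ with $i\in I$ and $\ff_\ell\otimes\ee_t$ with $(\ell,t)\in J$. Put
\begin{equation}
\label{beta}
\beta_{I,J}=\max_{0\neq W\leq E_{I,J}}\frac{\dim W-\varphi_I(W)}{\varphi_I(W)},
\end{equation}
allowing the value $\infty$. Taking $W=E_{I,J}$ shows that $\beta_{I,J}\geq|J|/|I|$. The next lemma is an instance of the submodularity lemma of \cite{ABRS}.

\begin{lemma}
\label{lemmasubmodular}
The maximum in \eqref{beta} is attained at a subspace defined over $\Q$ of the form $\bigoplus_tU_t\otimes\ee_t$. If $(I,J)=([m],\Omega)$, then it is attained at a subspace of the form $U\otimes\R^m$.
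\end{lemma}
\begin{proof}
Extend $\varphi_I$ to complex subspaces by allowing complex $X$. This does not change its value on complexified real subspaces. Evaluating at a generic $X$ gives
\[
\varphi_I(W+W')+\varphi_I(W\cap W')\leq\varphi_I(W)+\varphi_I(W').
\]
Let $\mu$ be the minimum of $\varphi_I(W)/\dim W$ over nonzero subspaces of $E_{I,J}\otimes\C$. The function $\varphi_I-\mu\dim$ is nonnegative and satisfies the same inequality, so its zeros are closed under sums. Hence it has a largest zero $W_*$.

Since the $p_\ell$ are rational, $W_*$ is preserved by all field automorphisms of $\C$, so it is defined over $\Q$. By \eqref{equivariance} it is preserved by $1\otimes g$ for all invertible diagonal $g$, and for all invertible $g$ if $(I,J)=([m],\Omega)$. This gives the stated forms.
\end{proof}

\section{Proof of Theorem \ref{theoremcriterion}}
The first formula below is due to \cite{ABRS}, and the second is a version of the formula of \cite[\S3.4]{BS}. We include a proof in the form we need.

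\begin{proposition}
\label{propositionexponents}
For almost every $X$,
\[
\omega(\psi(X))=\beta_{[m],\Omega},\qquad\omega_\times(\psi(X))=\kappa:=\max_{I,J}\frac{|I|}{|J|}\beta_{I,J}.
\]
\end{proposition}
\begin{proof}
Write elements of $E$ as $(\pp,\qq)\in\R^m\times\R^\Omega$, and put $\yy=L_X(\pp,\qq)$.

\emph{Lower bounds.} Let $W$ be a rational subspace attaining $\beta_{I,J}$, and fix $X$. If $\pi_IL_X$ kills a nonzero integer vector of $W$, then the multiples of that vector show that $\omega_\times=\infty$, and also that $\omega=\infty$ if $I=[m]$. Otherwise $\varphi_I(W)>0$, and the pigeonhole principle gives for each large $Q$ a nonzero integer vector of $W$ with norm $\ll Q$ and $\|\pi_I\yy\|\ll Q^{-\beta_{I,J}}$. Here $\|\qq\|\to\infty$ with $Q$. Adjust the coordinates of $\pp$ outside $I$ so that $|y_i|\leq1$ for $i\notin I$. Then
\[
\prod_i|y_i|\ll Q^{-|I|\beta_{I,J}},\qquad\prod_j\max(|q_j|,1)\ll Q^{|J|}.
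\]
Both lower bounds follow.

\emph{Upper bounds.} Assume $\kappa<\infty$. For $\ba\in\N^m$ and $\bb\in\N^\Omega$, with coordinate sums $|\ba|$ and $|\bb|$, put
\[
h_{\ba,\bb}(X)(\pp,\qq)=\big((e^{a_i}y_i)_i,(e^{-b_j}q_j)_j\big).
\]
Call $(\ba,\bb)$ \emph{admissible} if $|\ba|=\lceil\kappa|\bb|\rceil$. We claim that for every admissible pair and every $W\leq E$, there are $I'\subset[m]$ and $J'\subset\Omega$ with
\begin{equation}
\label{weight}
\sum_{i\in I'}a_i\geq\sum_{j\in J'}b_j
\end{equation}
such that for generic $X$ the forms $y_i$ ($i\in I'$) and $q_j$ ($j\in J'$) are a basis of $W^*$.

Fix a generic $X$. List the $y_i$ by decreasing $a_i$, followed by the $q_j$ by increasing $b_j$. Keep each form whose restriction to $W$ is not in the span of its predecessors. This defines $I'$ and $J'$. Put
\[
I_k=\{i:a_i\geq k\},\quad J_k=\{j:b_j\geq k\},\quad\nu_J=\dim(W\cap E_{[m],J}\cap\ker L_X),
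\]
and $\nu_\varnothing=0$. Since $I_k$ is an initial segment of the list and $J_k$ is a final segment,
\[
\sum_{i\in I'}a_i=\sum_{k\geq1}\varphi_{I_k}(W),\qquad\sum_{j\in J'}b_j=\sum_{k\geq1}\nu_{J_k}.
\]
Choose a nonempty $I$ minimizing $\sigma=\varphi_I(W)/|I|$. For nonempty $J$, let $W'$ be the coordinate projection of $W\cap E_{[m],J}$ to $E_{I,J}$. This projection is injective on the kernel of $L_X$ and does not change $\pi_IL_X$. Therefore
\[
\nu_J\leq\dim W'-\varphi_I(W')\leq\beta_{I,J}\varphi_I(W')\leq\beta_{I,J}\varphi_I(W)\leq\kappa\sigma|J|.
\]
So the left side of \eqref{weight} is at least $\sigma|\ba|$, and the right side is at most $\kappa\sigma|\bb|$. This proves the claim.

Fix a ball $B$, and let $\ww$ be a unit decomposable vector. By the claim, $h_{0,0}(X)\ww$ has a coordinate which is not identically zero on $B$ and whose index $(I',J')$ satisfies \eqref{weight}. The Grassmannians are compact, and \eqref{weight} defines only finitely many sets of indices as $(\ba,\bb)$ varies. Hence $\sup_{X\in B}\|h_{\ba,\bb}(X)\ww\|\geq c$ for some $c>0$ independent of $\ww$ and of the admissible pair. By Theorem \ref{theoremKM} and the Borel--Cantelli lemma, almost every $X$ has the following property: for each $\gamma>0$, all but finitely many admissible pairs satisfy
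\begin{equation}
\label{noshort}
\delta\big(h_{\ba,\bb}(X)\Z^{m+mn}\big)\geq e^{-\gamma|\bb|}.
\end{equation}

Suppose that $\omega_\times(\psi(X))>\kappa'>\kappa$ for such an $X$. Then there are integer vectors with $\Pi=\prod_j\max(|q_j|,1)$ arbitrarily large and $\prod_i|y_i|\leq\Pi^{-\kappa'}$. We turn them into short lattice vectors; compare \cite[\S3]{KMW}. Fix a small $\eta>0$ and put $T=\lceil\Pi^\eta\rceil$. By Dirichlet's theorem there are an integer $1\leq k\leq T^m$ and an integer vector $(\pp',k\qq)$ whose image $\yy'$ satisfies $|y_i'|\leq\min(T^{-1},T^m|y_i|)$ for all $i$. Put
\[
b_j=\big\lceil\log\big(T^{m+1}\max(|q_j|,1)\big)\big\rceil,\qquad a_i^*=\max\big(0,-\log(T^{m+1}|y_i|)\big)\in[0,\infty].
\]
For large $\Pi$ we have $|\bb|=(1+O(\eta))\log\Pi$ and $\sum_ia_i^*\geq(\kappa'-O(\eta))\log\Pi$. So if $\eta$ is small, there is an admissible pair $(\ba,\bb)$ with $a_i\leq a_i^*$ for all $i$. Then
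\[
\|h_{\ba,\bb}(X)(\pp',k\qq)\|\leq T^{-1}\leq e^{-\eta|\bb|/2},
\]
which contradicts \eqref{noshort}.

For $\omega$, assume $\beta=\beta_{[m],\Omega}<\infty$, and use instead the pairs with $b_j=b$ and $a_i=\lceil\beta b\rceil$ for all $i,j$. For these, \eqref{weight} is immediate from \eqref{beta}, so \eqref{noshort} follows as before. Solutions of $\|\yy\|\leq\|\qq\|^{-\beta'}$ with $\beta'>\beta$ and $\|\qq\|$ large would contradict it at $b=\lceil(1+\eta)\log\|\qq\|\rceil$, for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremcriterion}]
(i) The $m$-dimensional subspaces $W$ with $\varphi_{[m]}(W)<m$ form a closed subset of the Grassmannian, invariant under all the maps $1\otimes g$. If it contains $W$, then it contains the limit of $(1\otimes\diag(\tau,\tau^2,\ldots,\tau^m))W$ as $\tau\to0$. This limit has the form $\bigoplus_tU_t\otimes\ee_t$. So by Lemma \ref{lemmarank}, weak nonplanarity fails if and only if there are subspaces $U_t$ with
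\[
\sum_t\rho(U_t)<\sum_t\dim U_t=m.
\]
In that case some $U_t$ is deficient. Conversely, let $U$ be deficient. Take $U_1\leq U$ of dimension $\rho(U)+1$, take $U_t=\R\ff_0$ for $m-\dim U_1$ other values of $t$, and take the remaining $U_t$ to be zero.

(ii) We compute $\kappa$. Let $W=\bigoplus_tU_t\otimes\ee_t\leq E_{I,J}$. For $t\in I$ put $\epsilon_t=0$ and $U_t'=U_t$. For $t\notin I$ put $\epsilon_t=1$ and $U_t'=U_t\oplus\R\ff_0$. The kernel of $\pi_I$ is spanned by the vectors $L_X(\ff_0\otimes\ee_t)$ with $t\notin I$, so Lemma \ref{lemmarank} gives
\begin{equation}
\label{phiI}
\varphi_I(W)=\min\Big(|I|,\sum_t(\rho(U_t')-\epsilon_t)\Big),\qquad\dim W=\sum_t(\dim U_t'-\epsilon_t).
\end{equation}

By Lemma \ref{lemmasubmodular} we may choose such a $W$ attaining $\beta_{I,J}$. If $\varphi_I(W)=|I|$, then $|I|\beta_{I,J}/|J|\leq1$. Otherwise
\[
\beta_{I,J}=\frac{\sum_t(\dim U_t'-\rho(U_t'))}{\sum_t(\rho(U_t')-\epsilon_t)}.
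\]
All summands are nonnegative and the numerator is positive. So there is a $t$ with
\[
\dim U_t'>\rho(U_t'),\qquad\beta_{I,J}\leq\frac{\dim U_t'-\rho(U_t')}{\rho(U_t')-\epsilon_t}.
\]
Since $\rho(U_t')<|I|+\epsilon_t\leq m$, the subspace $U_t'$ is deficient. We have $|I|\leq m-\epsilon_t$, $|J|\geq s(U_t')$, and $\epsilon_t\leq\epsilon(U_t')$. As $m/\rho\leq(m-1)/(\rho-1)$ for $1\leq\rho\leq m$, it follows that $|I|\beta_{I,J}/|J|\leq\theta(U_t')$.

Conversely, we know that $\kappa\geq1$. Given a deficient $U$, take $I=[m-\epsilon(U)]$, and let $J$ consist of the pairs $(\ell,m)$ with $\ell$ counted by $s(U)$. Let $U_m=U$ if $\epsilon(U)=0$, and $U_m=\{u\in U:u_0=0\}$ otherwise. Applying \eqref{phiI} to $W=U_m\otimes\ee_m$ gives $\kappa\geq\theta(U)$. This proves the formula.

Finally, $\theta(U)=\infty$ means that $\rho(U)=\epsilon(U)<\dim U$. Then $U\not\subset\R\ff_0$, and $p_u$ is scalar-valued for every $u\in U$. Conversely, if $p_u$ is scalar-valued and $u\notin\R\ff_0$, then $U=\R\ff_0+\R u$ is deficient and $\theta(U)=\infty$.

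(iii) If $p_u$ vanishes identically for some $u\neq0$, then $\beta_{[m],\Omega}=\infty$. Otherwise $\rho(U)\geq1$ for all $U\neq0$, so $\varphi_{[m]}(U\otimes\R^m)=m$ by Lemma \ref{lemmarank}. Lemma \ref{lemmasubmodular} then gives $\beta_{[m],\Omega}=n$.
\end{proof}

\section{Proofs of Theorems \ref{theoremcodim} and \ref{theoremdegree}}
We use a standard degeneration. Give the coordinates of an affine space positive integer weights. If each of a system of polynomial equations is replaced by its part of highest weight, or by zero, then the dimension of the solution set does not decrease. Indeed, an ideal and its ideal of highest-weight parts define varieties of the same dimension.

\begin{proof}[Proof of Theorem \ref{theoremcodim}]
Give all entries of $X_i$ the same weight, and choose these $r$ weights generically. The degeneration reduces us to the case where $q$ is homogeneous in each variable, and we may assume that its total degree is exactly $d$. If $d=0$ the zero set is empty, and if $d=1$ it has codimension $m^2\geq2m-1$. So let $d\geq2$.

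We use induction on $m$, the case $m=1$ being trivial. The inductive hypothesis says:
\begin{itemize}
\item[(H)] A nonempty subvariety of $\MM_{m-1,m-1}(\C)^r$ on which a nonzero noncommutative polynomial of degree at most $d'$ vanishes has codimension at least $2m-2-d'$.
\end{itemize}

\emph{Step 1: splitting off one dimension.} Write
\[
X_i=\begin{pmatrix}\lambda_i&b_i\\c_i&Y_i\end{pmatrix},\qquad\lambda_i\in\C,\quad Y_i\in\MM_{m-1,m-1}(\C).
\]
Up to terms of degree at least two in $(b,c)$,
\begin{equation}
\label{block}
q(X)=\begin{pmatrix}q(\lambda)&\sum_ib_iA_i(\lambda,Y)\\\sum_iB_i(\lambda,Y)c_i&q(Y)\end{pmatrix}.
\end{equation}
Here each factorization $w=w'x_iw''$ of a word of $q$ contributes $w'(\lambda)w''(Y)$ to $A_i$ and $w'(Y)w''(\lambda)$ to $B_i$, multiplied by the coefficient of $w$. Write
\[
A_i=\sum_{\gamma\in\N^r}\lambda^\gamma A_{i,\gamma}(Y),
\]
where $A_{i,\gamma}$ is a homogeneous element of the free algebra of degree $d-1-|\gamma|$. Letting $1_j$ denote the $j$th unit vector of $\N^r$, we have
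\begin{equation}
\label{cofactors}
q=\sum_ix_iA_{i,0}=\sum_{i,j}x_jx_iA_{i,1_j}.
\end{equation}

Give $(\lambda,Y)$ weight $2$ and $(b,c)$ weight $1$. By the degeneration, it is enough to show that each irreducible component $\ZZ$ of the zero set of the right side of \eqref{block} has codimension at least $2m-d$. Let $\cS$ and $\GG$ be the closures of the projections of $\ZZ$ to the coordinates $(\lambda,Y)$ and $Y$, respectively. All three varieties are invariant under the torus $(\C^*)^r$ which scales the $r$ variables.

Let $e$ be the codimension of $\cS$ in $\C^r\times\GG$. Let $\delta_A=0$ if all the $A_i$ vanish on $\cS$, and $\delta_A=1$ otherwise. Define $\delta_B$ in the same way. Then
\[
\codim\ZZ\geq\codim\GG+e+\delta_A+\delta_B.
\]
Since $q$ vanishes on $\GG$, (H) gives $\codim\GG\geq2m-2-d$. So we are done if $e+\delta_A+\delta_B\geq2$. Otherwise $e\leq1$ and one of $\delta_A,\delta_B$ is zero. The two cases are mirror images of each other, so we assume that $\delta_A=0$.

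If $e=0$, then every $A_{i,\gamma}$ vanishes on $\GG$. By \eqref{cofactors} some $A_{i,1_j}$ is nonzero, and it has degree $d-2$. So (H) gives $\codim\GG\geq2m-d$, as required.

\emph{Step 2: the case $e=1$.} Suppose for a contradiction that
\begin{equation}
\label{small}
\codim\GG\leq2m-2-d.
\end{equation}
Let $K$ be the function field of $\GG$. The generic fiber of $\cS\to\GG$ is defined by a nonconstant irreducible polynomial $P=\sum_\gamma P_\gamma\lambda^\gamma\in K[\lambda]$, which divides $q(\lambda)$ and all entries of all the $A_i$. If $P_0=0$, then all the $A_{i,0}$ vanish on $\GG$. One of them is nonzero of degree $d-1$, so this contradicts (H) and \eqref{small}. We may therefore normalize $P_0=1$. By torus invariance, $P_\gamma$ is then multihomogeneous of multidegree $-\gamma$.

Let $R$ be the normalization of the $\N^r$-graded ring $\C[\GG]$. A nonzero multihomogeneous element of $R$ has multidegree in $\N^r$, as one sees by taking a homogeneous component of an equation of integrality. Recall that $R$ is the set of $f\in K$ with $v(f)\geq0$ for all the valuations $v$ attached to its primes of height one. For a matrix or polynomial over $K$, let $v$ denote the minimum over all coefficients.

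The center of such a valuation has codimension one in $\GG$. So (H) and \eqref{small} imply that
\begin{equation}
\label{unit}
v(A_{i,\gamma})=0\quad\text{whenever $\gamma\neq0$ and $A_{i,\gamma}\neq0$ in the free algebra.}
\end{equation}
Given $v$, rescale $P$ to a polynomial $\widetilde P$ with $v(\widetilde P)=0$. By Gauss's lemma, $A_i=\widetilde PA_i'$ with $v(A_i')\geq0$. Order the monomials in $\lambda$ by any linear functional which is injective on $\Z^r$. Leading terms multiply, so \eqref{unit} has the following consequence:
\begin{itemize}
\item[($*$)] If some nonzero $A_i$ has a nonconstant leading monomial, then the leading coefficient of $\widetilde P$ has valuation zero.
\end{itemize}

Let $\gamma$ be a nonzero vertex of the Newton polytope of $P$, and choose an order for which $\lambda^\gamma$ is the leading monomial of $P$. Some $A_i$ is nonzero by \eqref{cofactors} and \eqref{unit}, and its leading monomial is divisible by $\lambda^\gamma$. So ($*$) gives $v(P_\gamma)=v(P)$ for every $v$. If $\gamma'$ is also a nonzero vertex, it follows that $P_\gamma/P_{\gamma'}$ and its inverse both lie in $R$. Comparing multidegrees gives $\gamma=\gamma'$. Thus the Newton polytope of $P$ is a segment $[0,\gamma]$.

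Since $P_\gamma$ has multidegree $-\gamma$, it is not in $R$. Fix $v$ with $v(P_\gamma)<0$, so that $v(\widetilde P_0)>0$. Applying ($*$) to an order in which $1$ is the largest monomial, we find that
\begin{equation}
\label{constantterm}
A_i\neq0\quad\Longrightarrow\quad A_{i,0}\neq0.
\end{equation}
Moreover $A_{i,1_j}=\widetilde P_0A'_{i,1_j}+\widetilde P_{1_j}A'_{i,0}$, so by \eqref{unit}, $A_{i,1_j}\neq0$ implies $P_{1_j}\neq0$. The segment $[0,\gamma]$ contains at most one unit vector. Hence by \eqref{cofactors}, all words of $q$ begin with the same letter $x_j$.

Write $q=x_j^aq'$ with $a\geq1$ maximal. If $q'$ is constant, then $P$ divides $\lambda_j^d$, which is impossible because $P$ is nonconstant and $P_0=1$. Otherwise some word of $q'$ begins with a letter $x_i\neq x_j$. Then $A_{i,0}=0$ while $A_{i,a1_j}\neq0$, contradicting \eqref{constantterm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollarylocal}]
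Suppose that the generic dimension is $\rho<k$. Then the variety
\[
\Big\{(X,[u])\in\MM_{m,m}(\C)^r\times\mathbb P^\rho:\sum_{j=1}^{\rho+1}u_jq_j(X)=0\Big\}
\]
projects onto the first factor, so it has dimension at least $rm^2$. Some fiber over $\mathbb P^\rho$ is therefore nonempty and of codimension at most $\rho$. Theorem \ref{theoremcodim} gives $\rho\geq2m-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremdegree} and Corollary \ref{corollaryveronese}]
By Corollary \ref{corollarylocal}, every $U\leq V$ satisfies $\rho(U)\geq\min(\dim U,2m-d)$. If $d\leq m$, then no subspace is deficient. If $d\leq2m-1$, then $\rho(U)\geq1$ for all $U\neq0$. So (a) and (b) follow from Theorem \ref{theoremcriterion}.

By the Cayley--Hamilton theorem, the matrices $[X,Y],[X^2,Y],\ldots,[X^m,Y]$ are always linearly dependent. So any list containing the monomials $x^jy$ and $yx^j$ for all $j\in[m]$ has a deficient subspace. This proves the corollary and the assertion for $d=m+1$. For $d=2m$, the monomials $x_{\sigma(1)}\cdots x_{\sigma(2m)}$, where $\sigma$ runs over all permutations, are linearly dependent on $m\times m$ matrices by the Amitsur--Levitzki theorem \cite{AL}.
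\end{proof}

\section{Concluding remarks and further questions}
\label{sectionremarks}
\subsection{Separating the three properties}
All the examples below consist of distinct nonconstant monomials.

\begin{example}[Strongly extremal, but not weakly nonplanar]
Take the $2m$ monomials $x^jy$ and $yx^j$ with $j\in[m]$. We have just seen that $\psi$ is not weakly nonplanar. Write $p_u=u_0+g(x)y+yh(x)$, where $g,h$ have degree at most $m$ and no constant term. Let $X=\diag(\xi_1,\ldots,\xi_m)$ have distinct positive entries and characteristic polynomial $\chi$, and let all entries of $Y$ equal $1$.

The equation $p_u(X,Y)=0$ says that $g(\xi_i)+h(\xi_j)$ equals $-u_0$ if $i=j$ and $0$ otherwise. Comparing the entries with $i,j\in\{1,2\}$ gives $u_0=0$. Then $g=-h$ is a multiple of $\chi-\chi(0)$. So the solutions $u$ form a line, and as $X$ varies these lines span the $m$-dimensional space corresponding to the commutators $[x^j,y]$.

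A deficient $U$ contains all these lines. Hence $\dim U-\rho(U)=1$, $s(U)=2m$, and $\rho(U)-\epsilon(U)\geq m-1$. Thus $\theta(U)\leq1/2$, and $\psi$ is strongly extremal.
\end{example}

\begin{example}[Extremal, but not strongly extremal]
By \cite{F} there is a rational polynomial without constant term which is scalar-valued, but not identically zero, on $m\times m$ matrices. Among its monomials, choose $p_1,\ldots,p_n$ forming a basis of the space of functions that they span. Then $\psi$ is extremal by Theorem \ref{theoremcriterion}(iii), while $\omega_\times=\infty$ almost everywhere by Theorem \ref{theoremcriterion}(ii).
\end{example}

One might guess that for monomials, a scalar-valued linear combination is the only obstruction to strong extremality. This is false.

\begin{example}[A finite exponent greater than $1$]
Let $m=2$, and let a bar denote reversal of words. Put
\[
w_1=xy^2x^2y,\quad w_2=x^2yxy^2,\quad w_3=x^2y^2xy,\quad w_4=xyx^2y^2,
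\]
and $q=w_1+w_2-w_3-w_4$. Expanding gives $q+\bar q=-[[[x,y]^2,x],y]$, which vanishes on $2\times2$ matrices because $[X,Y]^2$ is scalar. Take the $21$ monomials obtained from
\begin{equation}
\label{seven}
\bar w_2,\ \bar w_3,\ w_1,\ w_4,\ w_2,\ w_3,\ \bar w_1
\end{equation}
by the substitutions $x\mapsto x^a$ with $a=1,2,3$.

Let $U$ be the $12$-dimensional subspace obtained by the same substitutions from the span of $w_1-\bar w_1$, $w_2-\bar w_2$, $w_3-\bar w_3$, and $q$. A generic pair of $2\times2$ matrices is conjugate over $\C$ to a pair of symmetric matrices: diagonalize $X$, and then conjugate by a diagonal matrix. On a symmetric pair reversal is transposition, so $p_u$ is skew-symmetric for every $u\in U$. Hence $\rho(U)\leq1$, and $\theta(U)\geq22/21$.

On the other hand, no nontrivial combination of the $21$ monomials is scalar-valued. By homogeneity we may consider one value of $a$ at a time. Take $X$ with $X^a=\diag(\sigma,1)$, and $Y=\left(\begin{smallmatrix}\tau&1\\0&1\end{smallmatrix}\right)$. The upper right entry of a word is then $\sigma^{i}+\sigma^{j}\tau+\sigma^{k}\tau^2$, where the triples $(i,j,k)$ for \eqref{seven} are
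\[
(0,0,1),\ (0,1,1),\ (1,1,3),\ (1,3,3),\ (2,3,3),\ (2,2,3),\ (0,2,2).
\]
Each of these seven polynomials contains a term which occurs in no later one, so they are linearly independent. Therefore $22/21\leq\omega_\times<\infty$ almost everywhere.
\end{example}

\subsection{Open question}
Theorem \ref{theoremdegree} gives the optimal degree bounds for weak nonplanarity and for extremality. For strong extremality, Theorem \ref{theoremcriterion}(ii) is an exact criterion in every degree. However, we have not determined the largest degree in which distinct monomials satisfy it automatically. We know only that this degree lies between $m$ and $2m-1$.

\begin{question}
If $p_1,\ldots,p_n$ are distinct nonconstant monomials of degree at most $2m-1$, must $\psi$ be strongly extremal?
\end{question}

\end{document}
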